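\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\rs}{\mathbb R}
\newcommand{\cs}{\mathbb C}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quadrant walks with arbitrary steps]{Quadrant walks with arbitrary steps:\\ a group and two holonomy criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fS\subset\zs^2$ be a finite set of steps, not contained in a half-plane. When the steps are small, a group of birational maps decides whether the generating function of quadrant walks is D-finite. We show that this group survives for steps of any size, as a group of real analytic maps, and that it still obstructs D-finiteness. If the series is D-finite for one (non-trapped) starting point, then the rotation number of the group on the real kernel curve does not depend on the length variable. If it is D-finite for infinitely many starting points, then the group is finite, and satisfies a product identity that has no counterpart for small steps. No genericity assumption is made on $\fS$.

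In the other direction, we give a sufficient condition for D-finiteness. It yields non-Hadamard D-finite models with arbitrarily long steps in all four directions.

As applications, we classify two infinite families. In particular, among all such models with three steps, Kreweras' model and its reverse are, up to dilation, the only ones with an irrational algebraic generating function.
\end{abstract}

\maketitle

\section{\bf Long steps in the quadrant}

Choose a finite set of steps $\fS\subset\zs^2$ and a point $a\in\ns^2$. Let $Q_a(x,y;t)$ count the walks that start from $a$ and never leave $\ns^2$, by endpoint and length. In~\cite{bm}, Bousquet-M\'elou asked for which $\fS$ this series is algebraic or D-finite, and whether the answer can be read on the functional equation that it satisfies. She derived from this equation the algebraicity of Kreweras' model $\{(-1,0),(0,-1),(1,1)\}$ (see~\cite{kreweras}). She also proved that $Q_a$ is D-finite for every $a$ if $\fS$ is symmetric about the $y$-axis and has horizontal steps of size at most $1$.

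The question has since been settled for \emph{small} steps, $\fS\subset\{-1,0,1\}^2$. The series is then D-finite exactly when a group generated by two birational involutions is finite~\cite{bmm,bk,kr,brs,mm}; see~\cite{depr} for weighted steps. The involutions come from~\cite{fim}, and their definition requires a kernel that is quadratic in each variable.

For longer steps much less is known. A first non-D-finite example appeared in~\cite{bmp}, and the difficulties of the analytic approach are described in~\cite{fr}. Bostan, Bousquet-M\'elou and Melczer~\cite{bbm} replaced the group by an \emph{orbit}. They solved many models with a finite orbit, among them all \emph{Hadamard} models
\[
S(x,y)=U(x)+V(x)T(y)\qquad\hbox{or}\qquad S(x,y)=U(y)+V(y)T(x),
\]
where $S$ is the generating polynomial of the steps. Bonnet and Hardouin~\cite{bh} gave the orbit a Galois structure, and proved algebraicity for some models with small backward steps. On the negative side, the general tool is that of~\cite{brs,bbm}: the number of excursions has exponent $-1-\pi/\theta$ for a certain angle $\theta$, and D-finiteness forces $\theta/\pi$ to be rational.

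This test says nothing about the following three models:
\begin{align*}
\fS_1&=\{(2,0),(0,1),(-1,-3)\}, &\theta&=2\pi/3,\\
\fS_2&=\{(2,0),(-2,0),(1,1),(-1,1),(0,-1)\}, &\theta&=\pi/2,\\
\fS_3&=\{(2,0),(1,-1),(0,-2),(-2,1),(-1,2)\}, &\theta&=\pi/3.
\end{align*}
The first has the same angle as Kreweras' model. The second has the symmetry required in~\cite{bm}. The third is not Hadamard and has long steps in all four directions. We shall see that $\fS_1$ and $\fS_2$ are not D-finite, for two different reasons, while $\fS_3$ is.

Our starting point is that, for \emph{positive} $x$ and $y$, the equation $S(x',y)=S(x,y)$ has exactly one other positive solution $x'$, whatever the steps. So there are still two involutions, and a group. Our main result, Theorem~\ref{thm-main}, shows that this group obstructs D-finiteness for every step set that is not contained in a half-plane. It is proved in Section~\ref{sec-group}, from the functional equation. In Section~\ref{sec-suff} we give a sufficient condition for D-finiteness, which contains those of~\cite{bm} and of~\cite{bbm} for Hadamard models. In Section~\ref{sec-class} we classify all models with three steps, and all symmetric models with small vertical steps. Our necessary and sufficient conditions do not meet in general; Section~\ref{sec-final} says what remains open.

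\medskip
We end this section with some definitions. Each step $(i,j)$ carries a positive rational weight $w_{ij}$ (the reader may take it to be $1$). We write $\bx=1/x$, $\by=1/y$ and
\[
S(x,y)=\sum_{(i,j)\in\fS}w_{ij}x^iy^j,\qquad K(x,y)=1-tS(x,y).
\]
A series is \emph{D-finite}, or \emph{holonomic}, if its partial derivatives span a finite dimensional space over the field of rational functions. Algebraic series are D-finite. Sums, products, coefficient extractions, diagonals and well-defined specializations preserve D-finiteness~\cite{lip1,lip2}.

The set $\fS$ is \emph{non-degenerate} if the origin is interior to its convex hull. A \emph{dilation} replaces each step $(i,j)$ by $(\lambda i,\mu j)$, for positive integers $\lambda,\mu$. The dilated walks starting from $(a_1,a_2)$ correspond to the original walks starting from $(\lfloor a_1/\lambda\rfloor,\lfloor a_2/\mu\rfloor)$. We may therefore assume that $\fS$ is \emph{reduced}: the abscissas of its steps are coprime, and so are their ordinates.

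A point $a$ is \emph{free} if quadrant walks from $a$ reach points whose two coordinates are arbitrarily large, and \emph{trapped} otherwise. Let $\fS$ be non-degenerate and fix $N$. From any point far enough from the origin, one reaches $[N,\infty)^2$ in at most $N$ steps, by repeating a step that increases the smaller coordinate. Moreover, some sequence of steps has a total displacement $(\ell,\ell)$ with $\ell>0$, and it can be repeated at will from $[N,\infty)^2$ if $N$ is large. Hence only finitely many points are trapped, and $Q_a$ is rational when $a$ is trapped.

\section{\bf The group of an arbitrary walk}\label{sec-group}

In this section $\fS$ is non-degenerate and reduced. On $\rs_+^2=(0,\infty)^2$, the function $S$ is a strictly convex and proper function of $(\log x,\log y)$. We denote its minimum by $1/t_c$, and define $\theta\in(0,\pi)$ by
\[
\cos\theta=-\frac{S_{xy}}{\sqrt{S_{xx}S_{yy}}}\qquad\hbox{at the minimum.}
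\]
Let $\Phi(x,y)=(x',y)$, where $x'$ is the other positive solution of $S(x',y)=S(x,y)$, with $x'=x$ when $S_x(x,y)=0$. Define $\Psi(x,y)=(x,y')$ in the same way. These are real analytic involutions of $\rs_+^2$. We call $G=\langle\Phi,\Psi\rangle$ the \emph{group of the walk}. For $g\in G$, we set $\sgn g=1$ if $g$ preserves the orientation, and $\sgn g=-1$ otherwise. For small steps $G$ is the usual group.

For $0<t<t_c$, the \emph{oval} $O_t=\{p\in\rs_+^2: tS(p)=1\}$ is a closed analytic curve, strictly convex in logarithmic coordinates. The map $\Phi\Psi$ is an orientation preserving diffeomorphism of $O_t$, of the kind first studied by John~\cite{john}. It has no fixed point, because no point of $O_t$ is fixed by both involutions. Let $\omega(t)\in(0,1)$ be its rotation number, for the counterclockwise orientation. (We refer to~\cite[Ch.~11]{kh} for circle maps.) The function $\omega$ is continuous. At the minimum of $S$, the linear parts of $\Phi$ and $\Psi$ are orthogonal reflections for the Hessian form, and their mirrors make an angle $\theta$. Hence
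\begin{equation}\label{limit}
\omega(t)\longrightarrow\theta/\pi\qquad\hbox{as }t\to t_c.
\end{equation}

Long steps give the kernel further roots. Let $-m$ be the least ordinate of a step, let $p=(x,y)\in\rs_+^2$ and write $\Psi p=(x,y')$.

\begin{Lemma}\label{lem-roots}
The polynomial $z^m(S(x,z)-S(p))$ has exactly $m-1$ roots $y_1,\dots,y_{m-1}$ of modulus less than $\min(y,y')$. It has no root other than $y,y'$ in the closed annulus bounded by $|z|=y$ and $|z|=y'$.
\end{Lemma}

\begin{proof}
In the annulus, $|S(x,z)|\le S(x,|z|)\le S(p)$. As $\fS$ is reduced, $S(x,z)=S(x,|z|)$ only if $z>0$. This gives the second statement. If $y\ne y'$, these two roots are simple, and Rouch\'e's theorem on an intermediate circle shows that it encloses $m$ roots. If $y=y'$ this root is double, and the count follows by continuity.
\end{proof}

We define roots $x_k$ in the same way, using $\Phi$, and set
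\[
E_1(p)=\prod_k(1-x_k/x),\qquad E_2(p)=\prod_k(1-y_k/y),\qquad E=E_1/E_2.
\]
By Lemma~\ref{lem-roots}, these functions are analytic and positive on $\rs^2_+$. They equal $1$ when no coordinate of a step is less than $-1$.

\begin{Theorem}\label{thm-main}
Let $\fS$ be non-degenerate and reduced.
\begin{enumerate}
\item[(i)] If $Q_a$ is D-finite for one free point $a$, then $\omega(t)=\theta/\pi$ for all $t\in(0,t_c)$, and this number is rational.
\item[(ii)] If $Q_a$ is D-finite for one free point $a$ and $G$ is finite, then for all $p\in\rs_+^2$,
\begin{equation}\label{product}
\prod_{g\in G}E(gp)^{\sgn g}=1.
\end{equation}
\item[(iii)] If $Q_a$ is D-finite for infinitely many points $a$, then $G$ is finite, and~\eqref{product} holds.
\end{enumerate}
\end{Theorem}

The rest of this section is devoted to the proof. The full functional equation involves many unknown series. We extract from it a single function that satisfies a first order equation along the oval.

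\subsection{The survival function}

Write $p^a=x^{a_1}y^{a_2}$. Consider the walks from $a$ that leave the quadrant at their last step, and not before. Let $A(x,y)$ count those that end at a negative ordinate, and $B(x,y)$ the others. The functional equation reads
\begin{equation}\label{func}
K(x,y)\,Q_a(x,y)=p^a-A(x,y)-B(x,y).
\end{equation}
Here $y^mA$ is a polynomial in $y$ of degree less than $m$, while $B$ is a Laurent polynomial in $x$ that involves no negative power of $y$. If $Q_a$ is D-finite, so are the coefficients of these polynomials.

Fix $t\in(0,t_c)$. Let $p_x$ be the rightmost point of $O_t$, with abscissa $x_{\max}$. Let $p_y$ be its topmost point, with ordinate $y_{\max}$. The points $p_x$ and $p_y$ are fixed by $\Psi$ and $\Phi$ respectively. They bound the \emph{North-East arc} $I$, in the interior of which $S_x>0$ and $S_y>0$.

For $p=(x,y)\in O_t$, the numbers $tw_{ij}x^iy^j$ are the step probabilities of a random walk, with drift $t(xS_x,yS_y)$. Thus $A$ and $B$ converge at $p$, and
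\begin{equation}\label{H}
H_a(p):=p^a-A(p)-B(p)=p^a\cdot\mathbb P_p(\hbox{the walk from $a$ stays in }\ns^2\hbox{ forever}).
\end{equation}
As functions of $a$, these are the harmonic functions of Ignatiouk-Robert and Loree~\cite{il}. We shall view them as functions of $p$. Taking $p=p_x$ and $p=p_y$ shows that $A$ converges for $0<|x|\le x_{\max}$ and $B$ for $|y|\le y_{\max}$. So $H_a$ is analytic in the interior of $I$.

\begin{Lemma}\label{lem-pos}
If $a$ is free, then $H_a>0$ in the interior of $I$. For any infinite set of points $a$, the functions $H_a$ span an infinite dimensional space.
\end{Lemma}

\begin{proof}
Let $J$ be a compact arc in the interior of $I$. On $J$ both coordinates of the drift are bounded away from $0$. Hence there exists $N$ such that, for all $p\in J$, the walk survives with probability at least $1/2$ from any point of $[N,\infty)^2$. This proves the first statement. It also gives $c>0$ such that $c\,p^a\le H_a(p)\le p^a$ on $J$, for all but finitely many $a$.

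Assume that the span is finite dimensional. Then for some sequence $a\to\infty$ with $a/|a|\to v$, the functions $H_a/\max_JH_a$ converge uniformly on $J$ to a continuous function with maximum $1$. By the above bounds, this limit vanishes wherever $v_1\log x+v_2\log y$ is less than its maximum on $J$. By strict convexity this leaves at most two points of $J$, which is absurd.
\end{proof}

\subsection{Two reflections}

Let $e_1=E_1/x$ and $e_2=E_2/y$.

\begin{Lemma}\label{lem-refl}
The function $H_a$ continues analytically along $O_t$ through $p_x$ and $p_y$. The ratio $H_a/e_2$ is odd under $\Psi$ near $p_x$, and $H_a/e_1$ is odd under $\Phi$ near $p_y$.
\end{Lemma}

\begin{proof}
For $x$ slightly less than $x_{\max}$, let $Y_0(x)<Y_1(x)$ be the two positive roots of the kernel. They are less than $y_{\max}$. Let $\Lambda(x,y)=\prod_k(y-y_k)$, where the $y_k$ are the roots of Lemma~\ref{lem-roots}. The coefficients of $\Lambda$ are analytic at $x_{\max}$, and $\Lambda=y^me_2$ on $O_t$.

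The function $y^m(p^a-B)$ is analytic for $x\neq0$ and $|y|<y_{\max}$. Divide it by $\Lambda$:
\[
y^m(p^a-B)=\Lambda\, D+D_0.
\]
Here $D_0$ is a polynomial in $y$ of degree less than $m-1$, and $D(x,y)$ is analytic for $x$ near $x_{\max}$ and $|y|<y_{\max}$.

The series $Q_a$ converges wherever $tS<1$, and hence for $|y|<Y_1(x)$. By~\eqref{func}, the function $\Lambda D+D_0-y^mA$ is divisible in this disc by $(y-Y_0)\Lambda$. So $y^mA-D_0$ is a multiple of $\Lambda$. It has degree less than $m$, and evaluating at $Y_0$ gives $y^mA-D_0=D(x,Y_0)\Lambda$. Therefore
\[
y^m(p^a-A-B)=\Lambda(x,y)\bigl(D(x,y)-D(x,Y_0)\bigr).
\]
On $I$ we have $y=Y_1$, and this reads $H_a(p)/e_2(p)=D(p)-D(\Psi p)$. The right-hand side is analytic on $O_t$ near $p_x$, and is odd. The argument at $p_y$ is the same, with the roles of the two axes exchanged.
\end{proof}

Let $\tilde O\simeq\rs$ be the universal cover of $O_t$, and let $\sigma$ be the deck transformation that makes one counterclockwise turn. Lift $I$ to an interval of $\tilde O$. Lift $\Psi$ and $\Phi$ to the reflections $\tilde\Psi$ and $\tilde\Phi$ that fix its two ends, and set $\tau=\tilde\Phi\tilde\Psi$. This map commutes with $\sigma$, has no fixed point, and has translation number $\omega(t)$. The two reflections generate an infinite dihedral group, and the images of $I$ tile $\tilde O$.

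By Lemma~\ref{lem-refl}, the function $H_a$ continues analytically from tile to tile, to the whole of $\tilde O$, by the rules
\begin{equation}\label{rules}
H_a\circ\tilde\Psi=-\frac{e_2\circ\Psi}{e_2}\,H_a,\qquad
H_a\circ\tilde\Phi=-\frac{e_1\circ\Phi}{e_1}\,H_a .
\end{equation}
We draw two consequences. First, if $a$ is free, then \emph{$H_a$ has a constant non-zero sign inside each tile, and these signs alternate.} Second,
\begin{equation}\label{cocycle}
H_a\circ\tau=r\,H_a,\qquad r=\frac{e_1\circ\Phi\Psi}{e_1\circ\Psi}\cdot\frac{e_2\circ\Psi}{e_2}.
\end{equation}
The function $r$ is positive and analytic, and is defined on $O_t$ itself. Thus all the functions $H_a\circ\sigma^j$ satisfy the same equation~\eqref{cocycle}.

\subsection{Monodromy}

This is the only place where D-finiteness in several variables is used.

\begin{Lemma}\label{lem-mono}
Assume that $Q_a$ is D-finite. There is a countable set $\Omega\subset\cs^*$ with the following property. For all but finitely many $t\in(0,t_c)$, there is a non-zero polynomial $\sum_j c_jz^j$, all of whose roots lie in $\Omega$, such that $\sum_jc_j\,H_a\circ\sigma^j=0$ on $\tilde O$.
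\end{Lemma}

\begin{proof}
Substitute $t=1/S(x,y)$ in $p^a-A-B$. We obtain an analytic function $H$ on the connected open set $\{S_x>0,\ S_y>0\}\subset\rs_+^2$. The maps $(x,y)\mapsto(x,1/S)$ and $(x,y)\mapsto(y,1/S)$ are dominant. By the chain rule, the derivatives of $H$ thus span a finite dimensional space over $\cs(x,y)$. A basis of this space satisfies an integrable linear differential system with rational coefficients, which is regular outside an algebraic curve $\Sigma\subset\cs^2$. Let $\Omega$ be the set of eigenvalues of all monodromy matrices of this system. It is countable, since $\pi_1(\cs^2\setminus\Sigma)$ is.

For all but finitely many $t$, the set $O_t\cap\Sigma$ is finite. Follow $O_t$, and avoid these points by small detours in the complex curve $tS=1$. Since $H_a$ is analytic on $\tilde O$, its continuation along this loop is $H_a\circ\sigma$. The characteristic polynomial of the monodromy of the loop has the required property.
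\end{proof}

\subsection{The rotation number}

We now prove~(i). Let $t$ be as in Lemma~\ref{lem-mono}, and assume that $\omega=\omega(t)$ is irrational. Then $\Phi\Psi$ has a unique invariant probability measure $\mu$ on $O_t$, and $\mu$ has no atom. Both involutions conjugate $\Phi\Psi$ to its inverse, so both preserve $\mu$.

Lift $\mu$ to $\tilde O$. All tiles have the same measure, which is $\omega/2$. Let $h(q)$ be the signed measure of the interval that goes from the lift of $p_x$ to $q$. Then $h\circ\sigma=h+1$, and $H_a(q)$ has the sign of $\sin(2\pi h(q)/\omega)$ whenever this sine is non-zero. Choose $q$ with $h(q)\notin\zs+\frac\omega2\zs$. The numbers $u_j=H_a(\sigma^jq)$ then have signs
\[
s_j=\sgn\sin\bigl(2\pi(h(q)+j)/\omega\bigr).
\]

By Lemma~\ref{lem-mono}, the sequence $(u_j)$ satisfies a linear recurrence. Hence for some $\rho>0$ and $d\in\ns$,
\[
u_j=\rho^jj^d\,(T(j)+o(1)).
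\]
Here $T$ is a non-zero linear combination of sequences $e^{2\pi i\varphi j}$, each $2\pi\varphi$ being the argument of an element of $\Omega$. Now $s_jT(j)=|T(j)|+o(1)$, and the Ces\`aro means of $|T(j)|$ stay away from $0$. So for one of these $\varphi$, the means of $s_je^{2\pi i\varphi j}$ do not tend to $0$.

The function $\sgn\sin$ can be approximated in $L^1$ by trigonometric polynomials without constant term, and the sequence $j/\omega$ is equidistributed modulo $1$. It follows that $\varphi\equiv k/\omega$ modulo $1$ for some integer $k\ne0$. This confines $\omega$ to a countable set that does not depend on $t$.

Thus the continuous function $\omega(t)$ takes countably many values. It is constant, and equal to $\theta/\pi$ by~\eqref{limit}.

The rationality of $\theta/\pi$ is the known part of the statement, and we recall the argument of~\cite{brs,bbm}. Adding a step $(0,0)$ of weight $1$ replaces $Q_a(t)$ by $Q_a(t/(1-t))/(1-t)$. It does not change $\theta$, and it makes the walk strongly aperiodic on the lattice that it generates. Tilt the weights by the point where $S$ is minimal, so that the drift vanishes. Let $b$ be far inside the quadrant and in the same coset as $a$. The local limit theorem of Denisov and Wachtel~\cite[Thm.~6]{dw} gives, for the modified model,
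\begin{equation}\label{dw}
[x^{b_1}y^{b_2}t^n]\,Q_a\sim C\gamma^n\,n^{-1-\pi/\theta}.
\end{equation}
The constant $C$ is a product of values of two harmonic functions, and is positive because $a$ is free. Finally, if a D-finite series with integer coefficients has asymptotics $C\gamma^nn^\alpha$ with $C>0$, then $\alpha$ is rational~\cite[Thm.~3]{brs}. Rescaling $t$ makes our coefficients integers, and~(i) follows.

\subsection{Finiteness of the group}

We now prove that $G$ is finite under the assumption of~(iii). By~(i), we can write $\omega(t)=k/n$ for all $t$. Fix $t$ outside a countable set, so that Lemma~\ref{lem-mono} applies to all the given points $a$. Let $\cE$ be the complex span of the functions $H_a\circ\sigma^j$, for these $a$ and $j\in\zs$. By Lemma~\ref{lem-pos} it has infinite dimension. Set
\[
f=\tau^n\sigma^{-k},\qquad R=\prod_{i=0}^{n-1}r\circ(\Phi\Psi)^i,\qquad \mathcal Tu=\frac{u\circ f}{R}.
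\]
By~\eqref{cocycle}, we have $\mathcal Tu=u\circ\sigma^{-k}$ for $u\in\cE$. So, by Lemma~\ref{lem-mono}, every element of $\cE$ lies in a finite dimensional subspace of $\cE$ that is stable under $\mathcal T$.

The map $f$ has translation number $0$, and hence has a fixed point. It has infinitely many, since it commutes with $\sigma$. Suppose that $f$ is not the identity, so that its fixed points are isolated. We shall find one at which the non-zero elements of $\cE$ vanish to bounded order. This forces $\dim\cE<\infty$, a contradiction.

\smallskip
\emph{First case: some fixed point $q$ has multiplier $\kappa=f'(q)\ne1$.} Let $q'$ be the next fixed point, and $\kappa'$ its multiplier. Since $f-\mathrm{id}$ has a constant sign between $q$ and $q'$, we have $\log\kappa\cdot\log\kappa'\le0$.

Let $u\in\cE$ have order $j$ at $q$. The operator $\mathcal T$ preserves this order, and multiplies the leading coefficient by $\lambda=\kappa^j/R(q)$. Hence $\lambda$ is an eigenvalue of $\mathcal T$ on the finite dimensional space generated by $u$. If an associated eigenfunction has order $j'$ at $q'$, then also $\lambda=\kappa'^{\,j'}/R(q')$. Thus
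\[
j\log\kappa-j'\log\kappa'=\log R(q)-\log R(q').
\]
The two terms $j\log\kappa$ and $-j'\log\kappa'$ do not have opposite signs, so $j$ is bounded.

\smallskip
\emph{Second case: all multipliers equal $1$.} In a coordinate $z$ centred at a fixed point $q$, write
\[
f(z)=z+cz^{d+1}+\cdots,\qquad R(q)/R(z)=1+\eta(z),
\]
with $c\ne0$ and $d\ge1$. Then
\[
(R(q)\mathcal T-1)\,u=(u\circ f-u)(1+\eta)+\eta u.
\]
Let $u=z^j+\cdots$. If $\eta$ has order $d'<d$, the right-hand side has order exactly $j+d'$. Otherwise it is $(jc+\eta_d)z^{j+d}+\cdots$, where $\eta_d=[z^d]\eta$. So, once $j$ is large enough, the operator $R(q)\mathcal T-1$ sends any function of order $j$ to a non-zero function of larger order. Iterating it on such a $u\in\cE$ would give infinitely many independent functions, which is impossible. Hence $j$ is bounded.

\smallskip
We conclude that $f$ is the identity. Thus $(\Phi\Psi)^n$ is the identity on all but countably many ovals. By continuity it is the identity everywhere, and $G$ is finite.

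\subsection{The product identity}

It remains to prove~(ii). Let $G$ have order $2n$, and let $t$ be as in Lemma~\ref{lem-mono}. Then $\tau^n=\sigma^k$ for some $k$. With $R$ as above, we have $H_a\circ\sigma^{kj}=R^jH_a$ for all $j\ge0$. These functions are linearly dependent and $H_a\neq0$, so $R$ is constant on $O_t$.

By~\eqref{cocycle},
\[
R(p)=\prod_{g\in G}(e_1/e_2)(gp)^{\sgn g}.
\]
Hence $R\circ\Psi=1/R$, and the positive constant $R$ equals $1$. Finally, $e_1/e_2=Ey/x$. The factors $x$ cancel in the pairs $\{g,\Psi g\}$, and the factors $y$ in the pairs $\{g,\Phi g\}$. This gives~\eqref{product} on all but finitely many ovals, and hence everywhere. The proof of Theorem~\ref{thm-main} is complete. \qed

\section{\bf A sufficient condition}\label{sec-suff}

Say that a Laurent polynomial \emph{has rank at most two} if it can be written as $f_1(x)g_1(y)+f_2(x)g_2(y)$, where the $f_i$ and $g_i$ are Laurent polynomials with coefficients in $\rs(t)$. The kernel of a Hadamard model has this form. In particular, so does the kernel of each symmetric model of~\cite{bm}. It turns out that one may first multiply the kernel by a polynomial in $\bx$ and $\by$.

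\begin{Theorem}\label{thm-suff}
Let $\fS$ be any finite set of steps. Assume that $LK$ has rank at most two for some polynomial $L\in\rs[t,\bx,\by]$ with constant term $1$. Then $Q_a$ is D-finite for every $a\in\ns^2$.
\end{Theorem}

\subsection{Example: two-sided tandem walks}

Let $(\alpha_r)_{r\ge0}$ and $(\beta_r)_{r\ge0}$ be two non-negative sequences with finite support. For $i,j\ge0$, give the step $(i,-j)$ the weight $\alpha_{i+j}$, and the step $(-i-1,j+1)$ the weight $\beta_{i+j}$. With $P(u)=\sum_r(\alpha_ru^{r+1}-\beta_ru^{-r-1})$, we have
\[
S=\frac{P(x)-P(\by)}{x-\by},\qquad
(1-\bx\by)K=\bigl(1-t\bx P(x)\bigr)-\bx\,\bigl(\by-tP(\by)\bigr).
\]
So Theorem~\ref{thm-suff} applies with $L=1-\bx\by$.

\begin{Corollary}
For all weights $\alpha_r,\beta_r$ and all starting points, two-sided tandem walks have a D-finite generating function.
\end{Corollary}

When $\beta_r=0$ for $r\ge1$, these are, up to symmetry, the generalized tandem walks that encode bipolar orientations. They were solved in~\cite{bbm,bfr}. The general family seems to be new, and its steps can be arbitrarily long in all four directions. The model $\fS_3$ corresponds to $P(u)=u^3-u^{-2}$.

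\subsection{Proof of Theorem~\ref{thm-suff}}

For a Laurent polynomial $F$, let $T_F$ denote multiplication by $F$, followed by deletion of all monomials with a negative exponent. Equation~\eqref{func} says that $T_KQ_a=p^a$. Since $L$ has no positive exponent in $x$ or $y$, we have $T_LT_K=T_{LK}$. Thus, with $M=LK$,
\begin{equation}\label{TM}
T_MQ_a=T_L\,p^a.
\end{equation}
Modulo $t$, the polynomial $M$ lies in $\rs[\bx,\by]$ and has constant term $1$. Hence $T_M$ is invertible on $\rs[x,y][[t]]$. The right-hand side of~\eqref{TM} is a polynomial, so it suffices to prove that $T_M^{-1}(x^iy^j)$ is D-finite for all $i,j\ge0$.

Let $\mathcal O$ be the ring of rational functions of $t$ with no pole at $0$. The coefficient $M_{00}=[x^0y^0]M$ is a unit of $\mathcal O$. Set
\[
f(x)=[y^0]M,\qquad g(y)=[x^0]M/M_{00}.
\]
Then $fg-M$ has rank at most one and has no term in $x^0$ or in $y^0$. As $\mathcal O$ is principal, we can write
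\[
M=f(x)g(y)-\tilde f(x)\tilde g(y)
\]
with coefficients in $\mathcal O$. Modulo $t$, the polynomials $f$ and $g$ lie in $1+\bx\,\rs[\bx]$ and $1+\by\,\rs[\by]$. Moreover, $\tilde f$ may be assumed to lie in $\bx\,\rs[\bx]$ modulo $t$. This is automatic if $\tilde f\tilde g\not\equiv0$, and otherwise we move a factor $t$ to $\tilde f$.

Give the monomial $x^it^k$ the weight $i-Nk$, with $N$ large. Then $T_f^{-1}$ does not increase weights, and $T_{\tilde f}$ decreases them. So the series
\[
F_n=(T_f^{-1}T_{\tilde f})^nT_f^{-1}x^i
\]
tends to $0$ in the $t$-adic topology. Setting $G_n=(T_g^{-1}T_{\tilde g})^nT_g^{-1}y^j$, we obtain
\begin{equation}\label{had}
T_M^{-1}(x^iy^j)=\sum_{n\ge0}F_n(x)\,G_n(y).
\end{equation}

Now $\sum_nF_nz^n=T_{f-z\tilde f}^{-1}\,x^i$, and this series is algebraic by the Wiener--Hopf argument. Indeed, apply Hensel's lemma in the ring of algebraic power series in $t$ and $z$. It gives $f-z\tilde f=k_-k_+$, where $k_-$ is a polynomial in $\bx$ with constant term $1$, and $k_+$ is a polynomial in $x$ that equals $1$ at $t=z=0$. Then
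\[
\sum_nF_nz^n=\frac1{k_+}\,T_{k_-}^{-1}x^i,
\]
and $T_{k_-}^{-1}x^i$ is a polynomial in $x$ with algebraic coefficients. In the same way, $\sum_nG_nz^n$ is algebraic.

The series $\sum_nF_nG_nz^n$ is a diagonal of the product of these two algebraic series, so it is D-finite~\cite{lip1}. Its coefficients in $t$ are polynomials in $z$. We may therefore set $z=1$, and~\eqref{had} is D-finite. \qed

\section{\bf Two complete classifications}\label{sec-class}

\subsection{The limit $t\to0$}

Theorem~\ref{thm-main}(i) compares the angle $\theta$, which lives at $t=t_c$, with a quantity that can be computed at $t=0$. The idea of studying the group through valuations goes back to~\cite{bmm}. We use the coordinates $(X,Y)=(\log x,\log y)$. Let $N$ be the maximum of $iX+jY$ over all steps $(i,j)$. Let $N_1$ be the maximum over the steps with $i\ne0$, and $N_2$ the maximum over those with $j\ne0$.

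As a function of $X$, the maximum $N_1$ decreases strictly and then increases strictly. Let $\Phi_0(X,Y)=(X',Y)$, where $X'$ is the other solution of $N_1(X',Y)=N_1(X,Y)$, with $X'=X$ at the minimum. Define $\Psi_0$ from $N_2$ in the same way. These piecewise linear involutions preserve the polygon $\{N=1\}$. Let $\omega_0$ be the rotation number of $\Phi_0\Psi_0$ on this polygon.

\begin{Lemma}\label{lem-trop}
As $\varepsilon\to0$, the maps $\varepsilon\Phi(\xi/\varepsilon)$ and $\varepsilon\Psi(\xi/\varepsilon)$ converge locally uniformly to $\Phi_0(\xi)$ and $\Psi_0(\xi)$. If $Q_a$ is D-finite for one free point $a$, then $\omega_0\equiv\theta/\pi$ modulo~$1$.
\end{Lemma}

\begin{proof}
The map $\Phi$ preserves the part $S_1$ of $S$ formed by the steps with $i\ne0$, and it exchanges the two sides of the minimum of $S_1$ in $X$. Since $\varepsilon\log S_1(\xi/\varepsilon)=N_1(\xi)+O(\varepsilon)$ uniformly, the convergence follows. The same holds for $\Psi$. With $1/\varepsilon=\log(1/t)$, the rescaled ovals converge to $\{N=1\}$. Identify all these curves by radial projection. The rotation number is continuous for uniform convergence, so $\omega(t)\to\omega_0$ modulo $1$, and we apply Theorem~\ref{thm-main}(i).
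\end{proof}

\subsection{Models with three steps}

Such a model is a ballot problem with three candidates and two linear constraints, as in Kreweras' work~\cite{kreweras}.

\begin{Theorem}\label{thm-three}
Let $\fS$ be a non-degenerate set of three steps, and let $a$ be free. If $Q_a$ is D-finite, then $\fS$ is a Hadamard model, or a dilation of
\[
\{(\epsilon,0),\ (0,\epsilon'),\ (-\epsilon,-\epsilon')\}\qquad\hbox{with }\epsilon,\epsilon'\in\{-1,1\}.
\]
Conversely, for $a=(0,0)$ all these models are D-finite. If this point is free, the series is algebraic exactly for the dilations of Kreweras' model $(\epsilon=\epsilon'=-1)$ and of its reverse $(\epsilon=\epsilon'=1)$.
\end{Theorem}

\begin{proof}
We only use the fact that $\omega(t)=\theta/\pi$ for all $t$. This property is unchanged if we exchange $X$ and $Y$, or multiply them by non-zero real numbers.

Suppose that two steps $(i,j)$ and $(i',j')$ satisfy $ii'<0$ and $jj'<0$. The vertex of the triangle $\{N=1\}$ where both attain the maximum is fixed by $\Phi_0$ and $\Psi_0$. Then $\omega_0=0$, which contradicts Lemma~\ref{lem-trop}. If no step lies on an axis, such a pair always exists. So we may assume that the steps are
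\[
(0,1),\quad(u,-b),\quad(-v,-b'),\qquad u,v>0.
\]
We have just seen that $bb'\ge0$. By non-degeneracy, $b$ and $b'$ are non-negative and not both zero.

\smallskip
\emph{First case: $b,b'>0$.} The two ends of the side $Y=1$ of the triangle are fixed by $\Psi_0$ and exchanged by $\Phi_0$. Hence $\omega_0=1/2$ and $\theta=\pi/2$. At the minimum of $S$, the derivative $S_{xy}$ is a positive multiple of $b'-b$. So $b=b'$, and the model is Hadamard.

\smallskip
\emph{Second case: one of $b,b'$ vanishes.} After rescaling the variables, $S=x+y+x^{-c}y^{-d}$ with $c,d>0$, and
\[
\cos^2\theta=\frac{cd}{(1+c)(1+d)}.
\]
The triangle has vertices
\[
C=(1,1),\qquad C'=\Bigl(-\frac{1+d}c,\,1\Bigr),\qquad C''=\Bigl(1,\,-\frac{1+c}d\Bigr).
\]
The map $\Phi_0$ exchanges $C$ and $C'$ and fixes $C''$. The map $\Psi_0$ exchanges $C$ and $C''$ and fixes $C'$. So the vertices form an orbit of period $3$, and $\cos^2\theta=1/4$. If we prove that $cd=1$, it will follow that $c+d=2$, and hence that $c=d=1$.

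Assume that $cd\ne1$. Parametrize the side $[C',C]$ affinely by $s\in[0,1]$. On this side, $\Phi_0$ exchanges $s_-\le s_+$ when $1-s_+=cs_-$. The map $\Phi_0\Psi_0$ sends this side affinely onto $[C,C'']$. Transported back by this map, $\Psi_0$ exchanges $s_-\le s_+$ when $s_-=d(1-s_+)$. The restriction of $(\Phi_0\Psi_0)^3$ to $[C',C]$ is the product of these two involutions. Since $cd\ne1$, its only fixed points are $C'$ and $C$. Every orbit meets this side, so the vertices are the only points of period $3$.

On the other hand, $\omega(t)\in\{1/3,2/3\}$, so each oval contains an orbit of period~$3$. After rescaling, these orbits must converge to the vertices as $t\to0$. Let $\xi_1$ be the point of the orbit that is close to $C/\varepsilon$, and let
\[
\xi_2=\Phi\Psi\Phi\,\xi_1=\Psi\Phi\Psi\,\xi_1 .
\]
Then $\varepsilon\xi_2$ also tends to $C$. Consider the map $F(\xi)=(X(\Phi\xi),Y(\Psi\xi))$. Since $\Phi\xi_2=\Psi\Phi\xi_1$ and $\Psi\xi_2=\Phi\Psi\xi_1$, we have $F(\xi_1)=F(\xi_2)$. If $\xi_1=\xi_2$, then $\Phi\xi_1$ is fixed by $\Psi$ and $\Psi\xi_1$ is fixed by $\Phi$. In that case the derivative of $F$ along the oval vanishes at $\xi_1$. In both cases, $F$ is not an injective immersion on the disc $|\varepsilon\xi-C|<\delta$, where $\delta$ is small and fixed.

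But $X'=X(\Phi\xi)$ satisfies
\[
e^{X'}+e^{-cX'-dY}=e^X+e^{-cX-dY},
\]
and on this disc the first and last terms are exponentially smaller than the other two. Differentiating this equation, and its analogue for $\Psi$, shows that the Jacobian matrix of $F$ tends uniformly to
\[
-\begin{pmatrix}1/c&d/c\\ c/d&1/d\end{pmatrix}.
\]
This matrix is invertible, so $F$ is an injective immersion on the disc for small $t$. This contradiction proves the first statement.

\smallskip
Conversely, Hadamard models are D-finite by Theorem~\ref{thm-suff}. In the four remaining models, the weights can be absorbed by rescaling $x,y$ and $t$. For $a=(0,0)$ these models are D-finite, and they are algebraic when $\epsilon=\epsilon'$; see~\cite{bm,bmm}. All the other models in the list have $\theta=\pi/2$ or $\theta=\pi/3$. The exponent in~\eqref{dw} is then a negative integer, which rules out algebraicity~\cite{flajolet}.
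\end{proof}

In particular, $\fS_1$ is not D-finite, whatever the starting point.

\subsection{Symmetric models}

The criterion of~\cite{bm} concerns symmetric models with small horizontal steps. We now allow arbitrary horizontal steps, and take the vertical ones small. The group is finite, so the obstruction has to come from~\eqref{product}.

\begin{Theorem}\label{thm-sym}
Let $S=yV_+(x)+U(x)+\by V_-(x)$ be non-degenerate and invariant under $x\mapsto\bx$. For any $a\in\ns^2$, the series $Q_a$ is D-finite if and only if the model is Hadamard.
\end{Theorem}

Let $W$ be a non-constant Laurent polynomial with non-negative coefficients, invariant under $x\mapsto\bx$, of degree at most $\ell$. For $x>1$, the polynomial $z^\ell(W(z)-W(x))$ has no root on the unit circle. It has $\ell$ roots inside, among them the simple root $\bx$. Let
\[
e_W(x)=\prod_z\frac{1-zx}{1-z\bx},
\]
where $z$ runs over the other $\ell-1$ roots. This quantity does not depend on $\ell$. It is analytic in $x$ and in the coefficients of $W$. It is unchanged if $W$ is multiplied by a positive constant, or if a constant is added to it.

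\begin{Lemma}\label{lem-e}
The function $e_W$ determines $W$ up to these two operations.
\end{Lemma}

\begin{proof}
Let $W$ have degree $d$. As $x\to\infty$, the non-zero roots in the product are equivalent to $\zeta/x$, with $\zeta^d=1$ and $\zeta\ne1$. So $e_W(x)\to\prod(1-\zeta)=d$.

Now let $W_1$ and $W_2$ be monic of degree $d$, and let their difference have leading term $\alpha x^{d-j}$, with $0<j<d$. The ratio of their roots associated with $\zeta$ is $1-\frac\alpha d(1-\zeta^j)x^{-j}+o(x^{-j})$. Therefore
\[
\log\frac{e_{W_1}(x)}{e_{W_2}(x)}\sim\frac{\alpha}{d\,x^j}\sum_{\zeta\ne1}\frac{\zeta(1-\zeta^j)}{1-\zeta}=-\frac{j\alpha}{d\,x^j},
\]
and the two functions differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
One implication follows from Theorem~\ref{thm-suff}. For the other, we may assume that $\fS$ is reduced. All points are free, since by symmetry some step has $i\ge0$ and $j>0$. We have $\Phi(x,y)=(\bx,y)$ and $\Psi(x,y)=(x,y')$, where $y'=V_-(x)/(yV_+(x))$. So $G$ has order $4$. If $Q_a$ is D-finite, identity~\eqref{product} reads
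\begin{equation}\label{sym}
e_{S(\cdot,y)}(x)=e_{S(\cdot,y')}(x)\qquad\hbox{for }x>1,\ y>0.
\end{equation}

Assume that the model is not Hadamard. Then $V_+$ and $V_-$ are not proportional, and $V_+,U,V_-$ span a space of dimension at least $2$ modulo constants.

Let $y\to\infty$ in~\eqref{sym}. By Lemma~\ref{lem-e}, the first and the last non-constant terms of the list $V_+,U,V_-$ are proportional modulo constants. In view of the dimension, this forces $V_\pm=\alpha_\pm W+\beta_\pm$ with $\alpha_\pm>0$ and $W$ non-constant, while $U$ is independent of $1$ and $W$. Set $\eta(y)=1/(\alpha_+y+\alpha_-\by)$. Then~\eqref{sym} becomes
\[
e_{W+\eta(y)U}(x)=e_{W+\eta(y')U}(x).
\]

By Lemma~\ref{lem-e}, we can choose $x$ so that the analytic function $\eta\mapsto e_{W+\eta U}(x)$ is not constant, and so that $\alpha_+V_-(x)\ne\alpha_-V_+(x)$. This function is injective for small positive $\eta$. As $y\to\infty$, both $\eta(y)$ and $\eta(y')$ tend to $0$, and their ratio tends to $\alpha_-V_+(x)/(\alpha_+V_-(x))\ne1$. This is a contradiction.
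\end{proof}

In particular, $\fS_2$ is not D-finite. So the condition on horizontal steps cannot be removed from the criterion of~\cite{bm}.

\section{\bf Comments and open questions}\label{sec-final}

\subsection{Small steps}
For small steps, $E=1$ and $\Phi\Psi$ acts as a translation on an elliptic curve. One periodic point then makes all points periodic. So Theorem~\ref{thm-main}(i) already shows that D-finiteness forces $G$ to be finite, which is the theorem of~\cite{kr,depr} in the non-degenerate case. For longer steps $\Phi\Psi$ is a general circle map, and this is why part~(iii) needs a separate argument.

\subsection{Effectivity}
The conclusions of Theorem~\ref{thm-main}(iii) can be tested. One first decides whether the algebraic number $\cos\theta$ is the cosine of a rational multiple $k\pi/n$ of $\pi$. If so, the equations $(\Phi\Psi)^n=\mathrm{id}$ and~\eqref{product} are identities between semi-algebraic functions, and are decidable.

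\subsection{Exceptional starting points}
Suppose that $G$ is infinite although its rotation number is constant and rational. Then Theorem~\ref{thm-main} leaves finitely many starting points undecided, and the origin may be one of them. We do not know whether a free starting point can be exceptional. By Theorem~\ref{thm-three}, this does not happen with three steps.

\subsection{What is missing from a full classification}
We do not claim that our necessary conditions are sufficient. For instance, they hold for every step set that is symmetric about both axes. The orbit of~\cite{bbm} contains the orbit under $G$, and we have not shown that D-finiteness forces this larger orbit to be finite. Both questions involve the non-real parts of the kernel curve. There the analogue of~\eqref{rules} couples several functions, and the positivity used in Lemma~\ref{lem-pos} is no longer available. A natural next question is whether a doubly symmetric model can be D-finite without being Hadamard.

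\end{document}
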